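\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\st}{st}

\title{A Converse to the Probabilistic Rabin Theorem:\\
Regular Tree Languages Realise All Semialgebraic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Label the nodes of the infinite binary tree with independent rolls of a die of
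law $p$, and let $L$ be a set of labelled trees definable in monadic
second-order logic. For a fair die, the probabilistic Rabin theorem states that
the probability of $L$ is an algebraic number. We determine exactly which
probabilities occur. A $[0,1]$-valued function of $p$ is the probability of some
such $L$ if and only if it is semialgebraic over $\Q$ and equals $0$ or $1$ at
the degenerate dice. No continuity or positivity is required. The set $L$ can
always be chosen to be $F_\sigma$ and definable in the weak logic, and this level
of the Borel hierarchy cannot be lowered. We also show that every algebraic
number in $[0,1]$ is the probability of a closed regular language. The
construction writes the target as the equilibrium of a monotone random rule,
which is then sampled exactly on the tree. We include a short proof of the
probabilistic Rabin theorem that is uniform in $p$.
\end{abstract}

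\section{Introduction}

In 1969, Rabin \cite{Rabin} proved that one can decide whether a formula of
monadic second-order logic (MSO) holds in some labelling of the infinite binary
tree. The sets of labelled trees defined by such formulas are called
\emph{regular}. Once the labels are drawn at random, one may ask for the
probability that the formula holds. Regular sets need not be Borel, but they are
measurable \cite{GMMS}. Their probabilities were computed first for
deterministic automata \cite{CDK}, then for game automata \cite{MM}, and then for
weak MSO \cite{NPrS}. Finally, Niwi\'nski, Parys and Skrzypczak \cite{NPaS}
proved the \emph{probabilistic Rabin theorem}: under the uniform measure, the
probability of every regular language is a computable algebraic number.

These results limit what a probability can be, but do not say which values are
attained. Michalewski and Mio \cite{MM} found regular languages of irrational
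probability. To our knowledge, it has not been determined whether all algebraic
numbers occur, nor how the probability can depend on the law $p$ of the labels.
On words, the second question belongs to the theory of Bernoulli factories,
which turn a coin of unknown bias $p$ into a coin of bias $f(p)$. A factory that
halts almost surely requires $f$ to be continuous and, if it is not constant, to
avoid $0$ and $1$ \cite{KO}. Mossel and Peres \cite{MP} showed that finite
automata produce exactly the rational functions over $\Q$ that map $(0,1)$ into
itself, and that pushdown automata produce only algebraic functions. For dice
with more faces, even finite automata are subject to further restrictions
\cite{PLS}.

We answer both questions, for dice with any number of faces. The probabilities of
regular tree languages are exactly the functions of $p$ that are semialgebraic
over $\Q$, subject only to the obvious condition at the dice that always show the
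same face. Thus jumps, kinks, flat pieces and isolated values can all be
prescribed. Moreover, each such function is the probability of a weakly definable
$F_\sigma$ set, and sets that are both $F_\sigma$ and $G_\delta$ do not suffice.

Our basic device is a random threshold rule whose equilibrium equation is a
prescribed polynomial in Bernstein form. We evaluate the rule on the tree from
the two extreme boundary conditions, as in monotone coupling from the past
\cite{PW}. Morina, {\L}atuszy\'nski, Nayar and Wendland \cite{MLNW} used exact
sampling of an equilibrium law in this way to simulate rational functions of a
die. Their rule drives a Markov chain, so that its equilibrium equation is
linear, whereas on a tree it can have any degree. The representation of a
polynomial by a threshold rule appears in the voting models of An, Henderson and
Ryzhik \cite{AHR}, and the small step size that it needs is also used in
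\cite{BFK} to compute algebraic numbers with population protocols. Percolation
supplies subtraction and sign tests, but within $F_\sigma$ sets we can afford to
use it only once, on polynomials in $p$. The main work is to show that this is
enough, even where the roots of the defining equation of $f$ collide. For this we
pass to a non-Archimedean real closed field and rescale each root until it
becomes well separated from the others.

Section \ref{sec:notation} fixes the notation and defines samplers, the objects
from which all our languages are assembled. Section \ref{sec:main} states the
characterisation, develops the construction, treats algebraic numbers, and shows
that the result is optimal. Section \ref{sec:examples} works through some
examples and Section \ref{sec:conclusions} lists remaining questions. The
published facts that we use are stated in Appendix \ref{app:background}, and
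Appendix \ref{app:proofs} contains the proofs.

\section{Notation and Preliminaries}\label{sec:notation}

Fix $m\ge1$ and the alphabet $\Sigma=\{0,\ldots,m\}$. Let
\[
\Delta=\Big\{p\in[0,1]^{m+1}:\ \sum_{b\in\Sigma}p_b=1\Big\},
\]
and let $\Delta'$ be $\Delta$ without its $m+1$ vertices. A set or function is
called \emph{semialgebraic} if it, or its graph, is a finite Boolean combination
of sets $\{h>0\}$, where $h$ is a polynomial with \emph{rational} coefficients.
We write $h^+=\max\{h,0\}$.

A \emph{tree} is a map $t:\{\ell,r\}^*\to\Sigma$. The root is the empty word
$\varepsilon$, and $t|_v$ is the subtree at the node $v$. A \emph{language} is a
set of trees. Trees carry the product topology, and $\Pp$ is the completed
product measure under which the labels are independent with law $p$. A language
is \emph{regular} if it is definable in MSO, using the two successor functions,
the prefix order and the labels. It is \emph{weakly definable} if the set
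quantifiers can be taken to range over finite sets. Weakly definable languages
are regular.

For $j\ge0$, let $w_j=r^j\ell$ and $t[j]=t|_{w_j}$. Under $\Pp$, the trees
$t[0],t[1],\ldots$ are independent with law $\Pp$. They serve as our source of
independent trials.

\subsection{Samplers}

\begin{defi}[Simple language]
A language is \emph{simple} if it is weakly definable and is $F_\sigma$, that is,
a countable union of closed sets.
\end{defi}

Open sets and closed sets are $F_\sigma$. Simple languages are closed under
finite unions and intersections, and $\{t:t[j]\in L\}$ is simple when $L$ is.
The complement of a simple language need not be simple, so we record every
outcome of an experiment separately.

\begin{defi}[Sampler]
A \emph{sampler} is a finite family $(L_0,\ldots,L_k)$ of pairwise disjoint
simple languages. It \emph{outputs $i$} on the trees of $L_i$, and it is
\emph{open} if every $L_i$ is open. Let $S\subseteq\Delta'$ and let $\pi(p)$ be a
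probability vector for each $p\in S$. The sampler \emph{has law $\pi$ on $S$} if
$\Pp(L_i)=\pi_i(p)$ for all $i$ and all $p\in S$. A function $g$ is
\emph{realised on $S$} if some sampler has law $(1-g,g)$ on $S$. Such a sampler
is called a \emph{$g$-coin}.
\end{defi}

Nothing is required of the sampler when $p\notin S$.

\subsection{Operations on samplers}

The usual operations on coins and dice carry over to samplers. Part (a) below
uses von Neumann's procedure \cite{vN}, and part (c) is the Bernoulli race of
\cite{DHKN}.

\begin{lemma}\label{lem:ops}
Let $S\subseteq\Delta'$.
\begin{enumerate}[(a)]
\item The law $p$, and every constant law with rational entries, is the law on
$\Delta'$ of an open sampler.
\item Any function of the outputs of finitely many independent samplers is the
output of a sampler, which is open if they are. In particular, if $g,h,h'$ are
realised on $S$, then so is $gh+(1-g)h'$.
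\item If $g_0,\ldots,g_k$ are realised on $S$ and their sum is positive on $S$,
then some sampler has law $(g_0,\ldots,g_k)/\sum_i g_i$ on $S$.
\end{enumerate}
\end{lemma}

\section{The probabilities of regular languages}\label{sec:main}

Our main result is the following.

\begin{thm}\label{thm:main}
For a function $f:\Delta\to[0,1]$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a regular language $L$ with $\Pp(L)=f(p)$ for all $p\in\Delta$.
\item There is a simple language $L$ with $\Pp(L)=f(p)$ for all $p\in\Delta$.
\item The function $f$ is semialgebraic, and it equals $0$ or $1$ at each vertex
of $\Delta$.
\end{enumerate}
\end{thm}

The new content is that (iii) implies (ii). The construction has four stages.
\begin{enumerate}
\item Sample the extreme fixed points of a random threshold rule.
\item Use two particular rules to realise $h^+$, up to a constant factor, and to
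test the sign of $h$, for any polynomial $h$.
\item Split $\Delta'$ into finitely many semialgebraic pieces and realise $f$ on
each of them, using only rules with a unique fixed point.
\item Use the sign tests to select the piece that contains $p$.
\end{enumerate}

\subsection{Threshold rules}

\begin{defi}[Threshold rule]
Let $n\ge1$ and let $\pi=(\pi_0,\ldots,\pi_{n+1})$ be a probability vector. The
\emph{threshold rule} with weights $\pi$ receives $n$ bits, draws $J\sim\pi$, and
returns $1$ if and only if at least $J$ of the bits equal $1$. If the bits are
independent with mean $x$, it returns $1$ with probability
\begin{equation}\label{eq:Phi}
\Phi_\pi(x)=\sum_{i=0}^n c_i\binom ni x^i(1-x)^{n-i},
\qquad c_i=\pi_0+\dots+\pi_i .
\end{equation}
\end{defi}

The map $\Phi_\pi:[0,1]\to[0,1]$ is continuous and nondecreasing, so it has a
least and a greatest fixed point. We apply the rule recursively, reading the
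threshold from $t[0]$ and the $n$ bits from $t[1],\ldots,t[n]$.

\begin{prop}\label{prop:rule}
Suppose that a sampler has law $\pi(p)$ on $S$. Then there are disjoint simple
languages $Y$ and $N$ such that, for $p\in S$, the least and greatest fixed
points of $\Phi_{\pi(p)}$ are $\Pp(Y)$ and $1-\Pp(N)$ respectively. If the
sampler is open, then $Y$ and $N$ are open.
\end{prop}

We use this in two ways. If the fixed point is unique for every $p\in S$, then
$(N,Y)$ is a coin that realises it. If instead the threshold is drawn by an open
sampler, then $N$ and its complement are both simple, and they form a coin that
realises the greatest fixed point, whether or not it is unique.

\subsection{Polynomials and sign tests}

The second use of Proposition \ref{prop:rule} gives access to phase transitions.
We need the continuous transition of percolation on the binary tree, and the
discontinuous one, at $8/9$, for a binary subtree of the ternary tree (see
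\cite{Dekking}).

\begin{prop}\label{prop:poly}
\begin{enumerate}[(a)]
\item Let $h\in\Q[p_0,\ldots,p_m]$. For all large integers $M$, the function
$h^+/M$ is realised on $\Delta'$.
\item For every semialgebraic $S\subseteq\Delta'$, there is a simple language
$I_S$ such that $\Pp(I_S)=1$ for $p\in S$ and $\Pp(I_S)=0$ for
$p\in\Delta'\setminus S$.
\end{enumerate}
\end{prop}

The coins in part (a) are not open. Hence the subtraction that they perform
cannot be repeated on their output by the same method.

\subsection{From polynomials to semialgebraic functions}

Further subtractions turn out to be unnecessary. The reason is a fact about real
closed fields. Formula \eqref{eq:Phi} makes sense over any ordered field $R$, and
we write $[0,1]_R$ for the unit interval of $R$.

\begin{thm}\label{thm:field}
Let $R$ be a real closed field that is algebraic over a subfield $K$. Suppose
that $\D\subseteq[0,1]_R$ has the following properties.
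\begin{enumerate}[\upshape(D1)]
\item $K\cap[0,1]_R\subseteq\D$.
\item If $g,h,h'\in\D$, then $gh+(1-g)h'\in\D$.
\item If $n\ge1$, the elements $\pi_0,\ldots,\pi_{n+1}\in\D$ sum to $1$, and
$\Phi_\pi$ has exactly one fixed point in $[0,1]_R$, then that fixed point lies
in $\D$.
\end{enumerate}
Then $\D=[0,1]_R$.
\end{thm}

We apply this to fields of germs of semialgebraic functions. A compactness
argument then gives the third stage of the construction.

\begin{prop}\label{prop:local}
Let $f:\Delta'\to[0,1]$ be semialgebraic. Then $\Delta'$ has a finite partition
into semialgebraic sets on each of which $f$ is realised.
\end{prop}

The same ingredients handle several outcomes at once.

\begin{cor}\label{cor:dice}
Let $f_0,\ldots,f_k:\Delta'\to[0,1]$ be semialgebraic with sum $1$. Then the set
of all trees has a partition into regular languages $L_0,\ldots,L_k$ such that
$\Pp(L_i)=f_i(p)$ for all $i$ and all $p\in\Delta'$.
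\end{cor}

\subsection{A special case: algebraic numbers}

For constant functions, a single threshold rule with rational weights is enough.

\begin{thm}\label{thm:numbers}
For every algebraic number $\xi\in[0,1]$ there are an open regular language and a
closed regular language, each of probability $\xi$ for all $p\in\Delta'$.
Consequently, under the uniform measure, the probabilities of regular languages
are exactly the algebraic numbers in $[0,1]$.
\end{thm}

Sets that are both open and closed depend on finitely many labels. Their uniform
measure is rational, so the topological class in Theorem \ref{thm:numbers} is the
lowest possible.

\subsection{Optimality of the result}

First, no other functions occur.

\begin{prop}\label{prop:upper}
For every regular language $L$, the function $p\mapsto\Pp(L)$ is semialgebraic on
$\Delta$. A formula defining it can be computed from $L$.
\end{prop}

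This is the probabilistic Rabin theorem with $p$ as a parameter. The proof in
\cite{NPaS} also describes distributions in the first-order theory of the reals,
and we claim no novelty for that strategy. We give a separate short proof, based
on the recursive tree processes of Aldous and Bandyopadhyay \cite{AB}, because we
need a statement that is uniform in $p$.

Second, the class $F_\sigma$ cannot be reduced.

\begin{prop}\label{prop:sharp}
Let $L$ be both $F_\sigma$ and $G_\delta$. Then either $\Pp(L)>0$ for all $p$ with
positive coordinates, or $\Pp(L)<1$ for all such $p$. In particular, the
indicator function of $\{p_0>1/2\}$ is not the probability of such a set.
\end{prop}

\begin{remark}
By taking complements, $F_\sigma$ may be replaced by $G_\delta$ in Theorem
\ref{thm:main}(ii). The theorem is also effective. Given $f$, enumerate the
languages produced by our operations and compare their probabilities with $f$,
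using Proposition \ref{prop:upper} and Tarski's decision procedure. We obtain no
useful bound on the size of the language found in this way.
\end{remark}

\section{Examples}\label{sec:examples}

In the first four examples $m=1$, and we write $p$ for $p_1\in(0,1)$.

\begin{ex}[A cube root]
Take $n=3$ and $\pi=\frac13(p,1,1,0,1-p)$. Then
\[
\Phi_\pi(x)=x+\tfrac13(p-x^3).
\]
The only fixed point in $[0,1]$ is $p^{1/3}$, so Proposition \ref{prop:rule}
gives an open $p^{1/3}$-coin.
\end{ex}

\begin{ex}[A number that is not expressible by radicals]
The polynomial $x^5-4x+2$ is irreducible and has exactly three real roots, so its
Galois group is $S_5$. One root $\xi$ lies in $[0,1]$. Take $n=5$,
$\pi_0=\frac12$ and $\pi_5=\pi_6=\frac14$. Then $\Phi_\pi(x)=\frac12+\frac14x^5$,
whose only fixed point in $[0,1]$ is $\xi$.
\end{ex}

\begin{ex}[Doubling]
There is no Bernoulli factory for $\min\{2p,1\}$ on $(0,1)$ \cite{KO}. Take $n=2$,
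$\pi_1=1-p$ and $\pi_3=p$. The greatest fixed point of $\Phi_\pi$ is
$(1-2p)^+/(1-p)$. Intersecting the corresponding closed language with the event
that the root has label $0$ gives probability $(1-2p)^+$, since the rule does not
read the root. The complement is an open regular language of probability
$\min\{2p,1\}$.
\end{ex}

\begin{ex}[Recognising one irrational bias]
Let $h=2p^2-1$. The tests for $h\ge0$ and $-h\ge0$ in Proposition
\ref{prop:poly}(b) combine into one formula. It holds almost surely if
$p=1/\sqrt2$, and it fails almost surely for every other $p\in(0,1)$.
\end{ex}

\begin{ex}[A discontinuity that depends on the direction]
Let $m=2$ and, away from the centre of $\Delta$, let
\[
f(p)=\frac{(p_0-p_1)^2}{(p_0-p_1)^2+(p_1-p_2)^2}.
\]
Proposition \ref{prop:poly}(a) realises the two squares up to a common factor,
and a race between them realises $f$. Every value in $[0,1]$ is a limit of $f$ at
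the centre. By Theorem \ref{thm:main}, the value at the centre itself can be set
to any algebraic number in $[0,1]$.
\end{ex}

\section{Conclusions}\label{sec:conclusions}

Semialgebraicity is the only restriction on how the probability of an MSO
property of a random tree depends on a nondegenerate die. Although regular
languages extend beyond the Borel hierarchy, all their probability functions are
already attained at its second level.

Two questions remain. The first is to characterise the functions attained by open
regular languages. They are lower semicontinuous, and are either identically zero
or positive in the interior of $\Delta$, but we do not have a complete
description. The second is quantitative. Our proof of Proposition
\ref{prop:local} uses compactness, and it would be interesting to bound the size
of an automaton for $f$ in terms of the degrees and coefficients that define $f$.

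\appendix

\section{Background}\label{app:background}

\subsection{Regular languages}\label{app:reg}

We use two published facts. The first is measurability.

\medskip\noindent\textbf{Fact 1} (\cite{GMMS}).
\emph{Every regular language over a finite alphabet is measurable for the
completion of every Borel probability measure on trees.}

\medskip
The second is the description of parity tree automata, and hence of regular
languages, by nested fixed points. For a finite set $Q$, let $E$ be the lattice
of subsets of $Q$. A \emph{decoration} is a map from the nodes to $E$.
Decorations form a complete lattice under pointwise inclusion.

\medskip\noindent\textbf{Fact 2} (\cite{Rabin,Niw,AN}).
\emph{Let $L$ be regular. One can compute a finite set $Q$, an element $q_0\in Q$,
symbols $\sigma_1,\ldots,\sigma_d\in\{\mathrm{lfp},\mathrm{gfp}\}$ and a map
$\tau:\Sigma\times E^d\times E^d\to E$, monotone in its set arguments, with the
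following property. For a tree $t$ and decorations $x_1,\ldots,x_d$, put
\[
\tau_t(x_1,\ldots,x_d)(v)=\tau\big(t(v),(x_i(v\ell))_{i\le d},(x_i(vr))_{i\le d}\big).
\]
Then $t\in L$ if and only if $q_0$ belongs to the value at the root of the
decoration $\sigma_1x_1.\cdots\sigma_dx_d.\,\tau_t(x_1,\ldots,x_d)$.}

\medskip
Here lfp and gfp denote least and greatest fixed points. By the Knaster--Tarski
theorem, the least fixed point of a monotone map $T$ lies below every $x$ with
$T(x)\le x$, and the dual statement holds for the greatest fixed point.

\subsection{Real closed fields}\label{app:rcf}

We refer to \cite{BCR}. Every first-order formula of ordered fields without
parameters is equivalent, in all real closed fields, to a single computable
quantifier-free formula. In particular, sets of reals defined by such formulas
are semialgebraic in our sense. Polynomials over a real closed field satisfy the
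intermediate value and mean value theorems.

An element of a real closed field $R$ is \emph{bounded} if its absolute value is
less than some integer. The bounded elements form a ring $O$. The \emph{standard
part} $\st(y)=\sup\{q\in\Q:q<y\}$ is an order-preserving ring homomorphism
$O\to\R$. The elements of its kernel are called \emph{infinitesimal}. For
$y,y'>0$, we write $y\asymp y'$ if both $y/y'$ and $y'/y$ are bounded.

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:ops}]
We first describe two constructions. For the first, run $k$ samplers on
$t[0],\ldots,t[k-1]$ and return a function of their outputs. Each resulting
language is a finite union of finite intersections of languages
$\{t:t[j]\in L\}$. This proves (b).

For the second, take a sampler with a distinguished output \emph{reject}, run it
on $t[0],t[1],\ldots$, and return the first other output. The language of output
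$i$ is
\[
\bigcup_{k\ge0}\{t:\ t[0],\ldots,t[k-1]\in L_{\mathrm{reject}},\ t[k]\in L_i\}.
\]
These languages are disjoint and $F_\sigma$, and they are open if the sampler is.
They are weakly definable, because the nodes $w_j$ and their order are definable
and a formula can be relativised to a subtree. Wherever the probability of
rejection is less than $1$, the new law is the old law conditioned on not
rejecting.

The label of the root is an open sampler with law $p$. Draw two labels, reject if
they agree, and otherwise report whether the first is the smaller. On $\Delta'$
this is an open fair coin. Rational laws follow by rejection from finitely many
fair coins, which proves (a). For (c), choose $i$ uniformly, toss all the coins,
return $i$ if the $g_i$-coin gives $1$, and reject otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rule}]
Let $(L_0,\ldots,L_{n+1})$ be the sampler. Put $Y_0=N_0=\emptyset$, and define
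\begin{align*}
t\in Y_{k+1}&\iff \exists j:\ t[0]\in L_j\text{ and at least $j$ of }
t[1],\ldots,t[n]\text{ lie in }Y_k,\\
t\in N_{k+1}&\iff \exists j:\ t[0]\in L_j\text{ and at least $n+1-j$ of }
t[1],\ldots,t[n]\text{ lie in }N_k.
\end{align*}
By induction, both sequences increase and consist of $F_\sigma$ sets, which are
open if the $L_j$ are. Also by induction, $Y_k\cap N_k=\emptyset$: the index $j$ is
unique, and there are only $n$ subtrees. So $Y=\bigcup_kY_k$ and $N=\bigcup_kN_k$
are disjoint and $F_\sigma$, and they are open if the sampler is.

A tree $t$ lies in $Y$ if and only if there is a finite set $X$ of nodes, with
$\varepsilon\in X$, such that every $v\in X$ satisfies the following: for some
$j$, we have $t|_{vw_0}\in L_j$ and at least $j$ of $vw_1,\ldots,vw_n$ lie in $X$.
One implication follows by induction on $k$, and the other by induction from the
deepest nodes of $X$. Hence $Y$ is weakly definable, and the same argument
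applies to $N$.

For $p\in S$, the threshold is defined almost surely. Independence gives
\[
\Pp(Y_{k+1})=\Phi_{\pi(p)}\big(\Pp(Y_k)\big),\qquad
1-\Pp(N_{k+1})=\Phi_{\pi(p)}\big(1-\Pp(N_k)\big).
\]
The iterates of a continuous nondecreasing self-map of $[0,1]$, started at $0$
and at $1$, converge to its least and greatest fixed points respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Multiplying monomials by powers of $\sum_bp_b=1$, we can write
\[
h(p)=\sum_{b\in\Sigma^k}a_b\,p_{b_1}\cdots p_{b_k}\qquad(p\in\Delta)
\]
with rational $a_b$. Let $c\in(0,1)$ be rational. For large $M$, all the numbers
$c+a_b/M$ lie in $(0,1)$. Draw $k$ labels $b_1,\ldots,b_k$ and then toss a coin of
bias $c+a_b/M$. By Lemma \ref{lem:ops}, this is an open $(c+h/M)$-coin on
$\Delta'$.

(a) Take an open coin for $g=\frac12+h/(2M)$, and use the rule with $n=2$,
$\pi_1=g$ and $\pi_3=1-g$. Then $\Phi_\pi(x)=g(2x-x^2)$, whose greatest fixed
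point is $(2g-1)^+/g$. By Proposition \ref{prop:rule}, this is the probability of
a closed weakly definable language $C$. Both $C$ and its complement are simple,
so $(2g-1)^+/g$ is realised on $\Delta'$. Multiplying by $g$ realises
$(2g-1)^+=h^+/M$.

(b) The language $C$ has positive probability exactly when $h(p)>0$. Therefore
the simple language $\{t:t[j]\in C\text{ for some }j\}$ has probability $1$ if
$h(p)>0$, and probability $0$ otherwise.

Next take an open coin for $g=\frac89+h/M$, and use the rule with $n=3$,
$\pi_2=g$ and $\pi_4=1-g$. Then $\Phi_\pi(x)=g(3x^2-2x^3)$. The function
$3x-2x^2$ maps $(0,1]$ onto $(0,9/8]$. So there is a positive fixed point exactly
when $g\ge8/9$, that is, when $h(p)\ge0$. As before, we obtain a simple language
of probability $1$ if $h(p)\ge0$, and probability $0$ otherwise.

Every semialgebraic set is a finite union of finite intersections of sets
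$\{h>0\}$ and $\{h\ge0\}$. Let $I_S$ be the corresponding union of intersections
of the languages just constructed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
We use the notation of Appendix \ref{app:rcf}. By (D1) and (D2), the set $\D$
contains $\Q\cap[0,1]$ and is closed under products, averages and
$g\mapsto1-g$. Define
\begin{align*}
\Gamma&=\{\rho\in R:\ \rho>0\text{ and }\rho^n\in K\text{ for some }n\ge1\},\\
\A&=\{y\in O:\ \alpha y+\beta\in\D\text{ for all }\alpha,\beta\in\Q
\text{ with }0<\st(\alpha y+\beta)<1\}.
\end{align*}
The set $\Gamma$ is a multiplicative group, and $K\cap O\subseteq\A$ by (D1). The
main task is to prove that $\A=O$.

\medskip\noindent\emph{Step 1: every $y>0$ satisfies $y\asymp\rho$ for some
$\rho\in\Gamma$.}
Take a nontrivial relation $\sum_{i=0}^na_iy^i=0$ over $K$. Let $a_iy^i$ and
$a_jy^j$, with $i\ne j$, be the largest and second largest terms in absolute
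value. The second is at least $1/n$ times the first. Hence
$y\asymp|a_j/a_i|^{1/(i-j)}\in\Gamma$.

\medskip\noindent\emph{Step 2: $\Gamma\cap[0,1]_R\subseteq\D$.}
Let $\rho\in(0,1]_R$ with $y=\rho^n\in K$. Put
\[
\pi_0=\frac yn,\qquad \pi_1=\dots=\pi_{n-1}=\frac1n,\qquad \pi_n=0,\qquad
\pi_{n+1}=\frac{1-y}n .
\]
These weights lie in $\D$ and sum to $1$. They give
$\Phi_\pi(x)=x+(y-x^n)/n$, whose only fixed point in $[0,1]_R$ is $\rho$. Apply
(D3).

\medskip\noindent\emph{Step 3: $\A$ is a vector space over $\Q$.}
Closure under rational multiples is immediate. Let $y,y'\in\A$, and let
$\alpha,\beta\in\Q$ be such that $\theta=\st(\alpha(y+y')+\beta)\in(0,1)$. Choose
$\gamma\in\Q$ so that $\st(2\alpha y+\gamma)$ is close to $\theta$. Then
$\st(2\alpha y'+2\beta-\gamma)$ is equally close to $\theta$, so both elements
lie in $\D$. Their average is $\alpha(y+y')+\beta$.

\medskip\noindent\emph{Step 4: if $\rho\in\Gamma$ is infinitesimal and $s\in\A$,
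then $\rho s\in\A$.}
For a large integer $M$, the element $s$ is a rational combination of
$\frac12+s/M$ and $\frac12$. By Step 3, we may therefore assume that
$0<\st(s)<1$, so that $s\in\D$. Let $\alpha\in\Q\setminus\{0\}$ and
$\beta\in\Q\cap(0,1)$. For every positive rational $c$, Step 2 gives
$c\rho\in\D$, and so $c\rho s\in\D$. If $\alpha>0$, then
$\alpha\rho s+\beta=g+(1-g)\beta$ with $g=\alpha\rho s/(1-\beta)\in\D$. If
$\alpha<0$, then $\alpha\rho s+\beta=(1-g)\beta$ with
$g=|\alpha|\rho s/\beta\in\D$. Apply (D2).

\medskip\noindent\emph{Step 5: let $H$ be a polynomial with coefficients in $\A$,
and let $s\in O$ satisfy $H(s)=0$ and $\st(H'(s))\neq0$. Then $s\in\A$.}
Let $\bar H\in\R[x]$ be the coefficientwise standard part of $H$, and let
$\bar s=\st(s)$. Changing the sign of $H$ if necessary, assume that
$\bar H'(\bar s)<0$. Let $\alpha,\beta\in\Q$ with $0<\alpha\bar s+\beta<1$. Choose
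rationals $u_0<\bar s<u_1$ such that $\bar H'<0$ on $[u_0,u_1]$ and both
$\alpha u_0+\beta$ and $\alpha u_1+\beta$ lie in $(0,1)$. With $n=\deg H\ge1$,
write
\[
\tilde H(x)=H\big(u_0+(u_1-u_0)x\big)=\sum_{i=0}^nb_i\binom nix^i(1-x)^{n-i}.
\]
The $b_i$ are rational combinations of the coefficients of $H$, so they lie in
$\A$. Since $b_0=H(u_0)$ and $b_n=H(u_1)$, we have $\st(b_0)>0>\st(b_n)$. Also
$\tilde H'<0$ on $[0,1]_R$, so $x_*=(s-u_0)/(u_1-u_0)$ is the only root of
$\tilde H$ there. For a rational $\eta>0$, put
\begin{equation}\label{eq:weights}
\pi_0=\eta b_0,\qquad \pi_i=\frac1n+\eta(b_i-b_{i-1})\quad(1\le i\le n),\qquad
\pi_{n+1}=-\eta b_n .
\end{equation}
These weights lie in $\A$ and sum to $1$. For small $\eta$ their standard parts
lie in $(0,1)$, so the weights lie in $\D$. In \eqref{eq:Phi} we get
$c_i=i/n+\eta b_i$, whence $\Phi_\pi(x)=x+\eta\tilde H(x)$. By (D3), $x_*\in\D$.
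Finally, by (D2),
\[
\alpha s+\beta=x_*(\alpha u_1+\beta)+(1-x_*)(\alpha u_0+\beta)\in\D .
\]

\medskip\noindent\emph{Step 6: if $y\in R$, $\rho\in\Gamma$ and $\rho y$ is
bounded, then $\rho y\in\A$.}
We use induction on the degree $n$ of $y$ over $K$. If $n=1$, we may assume that
$y>0$, so that $\rho y\in\Gamma$. If $\rho y$ is infinitesimal, apply Step 4 with
$s=1$. Otherwise, choose $k$ with $(\rho y)^k\in K$ and apply Step 5 to
$x^k-(\rho y)^k$.

Now let $n\ge2$, and let $P$ be the minimal polynomial of $y$ over $K$. Consider
the finite set consisting of $0$ and all roots in $R$ of the derivatives
$P',\ldots,P^{(n-1)}$. Its elements have degree less than $n$ over $K$, so it does
not contain $y$. Let $a$ be an element of this set that is nearest to $y$. Then
$0<|y-a|\le|y|$, so $\rho a$ and $\rho(y-a)$ are bounded.

By Step 1, choose $\delta\in\Gamma$ with $\delta\asymp|y-a|$. Then $\rho\delta$ is
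bounded. If it is not infinitesimal, replace $\delta$ by $1/\rho$, which preserves
$\delta\asymp|y-a|$. Thus $\rho\delta$ is either infinitesimal or equal to $1$.
Put $s=(y-a)/\delta$. This element is bounded, and $\bar s=\st(s)\ne0$.

By Step 1 again, choose $c\in\Gamma$ comparable, in the sense of $\asymp$, to the
largest absolute value of a coefficient of $P(a+\delta x)$. Set
\[
H(x)=\frac{P(a+\delta x)}c=\sum_{i=0}^n\frac{\delta^i}c\cdot\frac{P^{(i)}(a)}{i!}\,x^i .
\]
Each coefficient is bounded, and is the product of an element of $\Gamma$ and an
element of $K(a)$. Elements of $K(a)$ have degree less than $n$, so the
coefficients lie in $\A$ by induction. By the choice of $c$, the standard part
$\bar H$ is not the zero polynomial. Also $H(s)=0$, so $\bar H(\bar s)=0$.

We claim that $\bar s$ is a simple root of $\bar H$. Suppose that its
multiplicity is $k\ge2$, so that $1\le k-1\le n-1$. Then $\bar H^{(k-1)}$ changes
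sign at $\bar s$. So it takes opposite signs at two rationals that are within
$|\bar s|/2$ of $\bar s$, and $H^{(k-1)}$ does the same. Hence $H^{(k-1)}$ has a
root $x_1\in R$ with $|x_1-s|<|s|$. Then $a+\delta x_1$ is a root of $P^{(k-1)}$
whose distance from $y$ is $\delta|x_1-s|<|y-a|$. This contradicts the choice of
$a$, and proves the claim.

Step 5 now gives $s\in\A$. We have $\rho y=\rho a+(\rho\delta)s$. The first term
lies in $\A$ by induction. The second equals $s$, or lies in $\A$ by Step 4. Step
3 completes the induction. Taking $\rho=1$ shows that $\A=O$.

\medskip\noindent\emph{Step 7: conclusion.}
Let $y\in[0,1]_R$. Replacing $y$ by $1-y$ if necessary, and discarding the case
$y=0$, we may assume that $0<y\le\frac12$. If $\st(y)>0$, then $y\in\D$ because
$y\in\A$. Otherwise, choose $\rho\in\Gamma$ with $\rho\asymp y$, and multiply it
by an integer so that $0<\st(y/\rho)<1$. Then $y/\rho\in\D$ because $\A=O$. Also
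$\rho$ is infinitesimal, so $\rho\in\D$ by Step 2. Hence their product $y$ lies in
$\D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Call a semialgebraic set $S\subseteq\Delta'$ \emph{good} if $f$ is realised on $S$.
Semialgebraic subsets of good sets are good, so it suffices to cover $\Delta'$ by
finitely many good sets. Suppose that this is impossible. Then the complements of
the good sets have the finite intersection property. They are therefore contained
in an ultrafilter $\U$ of the Boolean algebra of semialgebraic subsets of
$\Delta'$, and $\U$ contains no good set. (This is the usual compactness argument
for the real spectrum \cite[Chapter 7]{BCR}.)

Let $R$ be the set of semialgebraic functions $\Delta'\to\R$, modulo equality on a
member of $\U$. We call its elements \emph{germs}. For each $g$, exactly one of
$\{g>0\}$, $\{g=0\}$ and $\{g<0\}$ belongs to $\U$, so $R$ is an ordered field. It
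is real closed, because square roots, and the least real root of a monic
polynomial of odd degree, depend semialgebraically on the data. By quantifier
elimination, a first-order statement about finitely many germs holds in $R$ if
and only if it holds pointwise on a member of $\U$.

Let $K$ be the subfield generated by the germs of $p_0,\ldots,p_m$. We check that
$R$ is algebraic over $K$. The graph of a semialgebraic $g$ is a finite union of
sets of the form $\{(p,y):A_i(p,y)=0,\ B_j(p,y)>0\text{ for all }i,j\}$. One of
these sets contains $(p,g(p))$ for all $p$ in a member of $\U$. Suppose that every
$A_i$ vanished in $K[y]$. Then, for some $p$, the fibre of this set would be a
nonempty open subset of $\R$, which is impossible for a subset of a graph. So some
$A_i$ gives a nontrivial equation for $g$ over $K$.

Let $\D$ consist of the germs in $[0,1]_R$ that are realised on some member of
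$\U$. We verify the hypotheses of Theorem \ref{thm:field}, using that $\U$ is
closed under finite intersections.

For (D1), an element of $K\cap[0,1]_R$ has the form $a/b$, where $a$ and $b$ are
polynomials with $0\le a\le b$ and $b>0$ on some $S\in\U$. By Proposition
\ref{prop:poly}(a), both $a/M$ and $(b-a)/M$ are realised on $S$ for large $M$.
Lemma \ref{lem:ops}(c) then realises $a/b$. Property (D2) is Lemma
\ref{lem:ops}(b). For (D3), there is a member of $\U$ on which the $\pi_j$ are
realised and sum to $1$, and on which the given germ is pointwise the unique fixed
point of $\Phi_{\pi(p)}$. On this set, Lemma \ref{lem:ops}(c) gives a sampler with
law $\pi$, and Proposition \ref{prop:rule} realises the fixed point.

Hence $\D=[0,1]_R$. In particular $f$ is realised on a member of $\U$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We use the notation of Fact 2. For $0\le k\le d$ and a tuple of decorations
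$z=(x_1,\ldots,x_k)$, put
\[
T_k(t;z)=\sigma_{k+1}x_{k+1}.\cdots\sigma_dx_d.\,\tau_t(x_1,\ldots,x_d).
\]
Thus $T_d=\tau_t$. For $k<d$, the decoration $T_k(t;z)$ is the least or greatest
fixed point of the monotone map $x\mapsto T_{k+1}(t;z,x)$. Downward induction on
$k$ gives
\begin{gather}
T_k(t;z)(v)=T_k(t|_v;z|_v)(\varepsilon),\label{eq:local}\\
y=\tau_t(z,y,\ldots,y)\qquad\text{for }y=T_k(t;z),\ k<d.\label{eq:diag}
\end{gather}
For \eqref{eq:local}, note that the transfinite approximations of a fixed point
commute with restriction to a subtree. Each event
$\{q\in T_k(t;z)(\varepsilon)\}$ is MSO-definable from $(t,z)$, so Fact 1 gives all
the measurability needed below.

\medskip\noindent\emph{Recursive tree processes.}
Define $G_k:\Sigma\times E^k\times E^k\to E^k$ by letting the $i$th coordinate of
$G_k(b,z',z'')$ be
\[
\tau\big(b,\ (z'_1,\ldots,z'_i,z'_i,\ldots,z'_i),\
(z''_1,\ldots,z''_i,z''_i,\ldots,z''_i)\big).
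\]
The first $k$ coordinates of $G_{k+1}$ are given by $G_k$. Call a law $\lambda$ on
$E^k$ \emph{$p$-invariant} if $G_k(b,z',z'')\sim\lambda$ whenever $b\sim p$ and
$z',z''\sim\lambda$ are independent. This is a polynomial condition on
$(p,\lambda)$.

For such a pair, Kolmogorov's theorem gives a unique law $\Pi_{p,\lambda}$ on pairs
$(t,z)$ with the following properties. At every node,
$z(v)=G_k(t(v),z(v\ell),z(vr))$. For every $n$, the labels $t(v)$ with $|v|<n$ have
law $p$, the values $z(v)$ with $|v|=n$ have law $\lambda$, and all of these are
independent. It follows that the decorated subtrees at depth $n$ are independent
with law $\Pi_{p,\lambda}$, and are independent of the labels $t(v)$ with $|v|<n$.
Let $\Lambda_k(p,\lambda)$ be the law of
\[
\big(z(\varepsilon),\,T_k(t;z)(\varepsilon)\big)\in E^{k+1}
\]
under $\Pi_{p,\lambda}$. We prove by downward induction that $\Lambda_k$ is a
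semialgebraic map. For $k=d$ it is polynomial.

\medskip\noindent\emph{Induction step.}
Suppose that $\Lambda_{k+1}$ is semialgebraic and that
$\sigma_{k+1}=\mathrm{lfp}$. Fix $p$ and a $p$-invariant law $\lambda$ on $E^k$.
Call a law $\lambda'$ on $E^{k+1}$ \emph{admissible} if it is $p$-invariant, its
marginal on $E^k$ is $\lambda$, and $\Lambda_{k+1}(p,\lambda')$ is concentrated on
the tuples $(z,x,w)\in E^k\times E\times E$ with $w\subseteq x$. Admissibility is
a semialgebraic condition on $(p,\lambda,\lambda')$.

Let $\lambda^*=\Lambda_k(p,\lambda)$. Draw $(t,z)\sim\Pi_{p,\lambda}$ and put
$y=T_k(t;z)$. By \eqref{eq:diag}, the pair $(z,y)$ satisfies the recursion given by
$G_{k+1}$. By \eqref{eq:local}, its values at depth $n$ are independent with law
$\lambda^*$, and are independent of the labels $t(v)$ with $|v|<n$. So $\lambda^*$
is $p$-invariant and $(t,z,y)\sim\Pi_{p,\lambda^*}$. Since $T_{k+1}(t;z,y)=y$, the
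law $\lambda^*$ is admissible.

Now let $\lambda'$ be any admissible law, and draw $(t,z,x)\sim\Pi_{p,\lambda'}$.
Then $(t,z)\sim\Pi_{p,\lambda}$. All decorated subtrees have the same law, so
\eqref{eq:local} and admissibility give $T_{k+1}(t;z,x)\subseteq x$ at every node,
almost surely. By the Knaster--Tarski theorem, $y=T_k(t;z)\subseteq x$ almost
surely. Hence $\mathbb E|y(\varepsilon)|\le\mathbb E|x(\varepsilon)|$. Equality
forces $x(\varepsilon)=y(\varepsilon)$ almost surely, and so $\lambda'=\lambda^*$.

Thus $\Lambda_k(p,\lambda)$ is the unique admissible law that minimises the
expected cardinality of the last coordinate. This is a first-order definition, so
$\Lambda_k$ is semialgebraic. If $\sigma_{k+1}=\mathrm{gfp}$, reverse the inclusions
and maximise instead.

For $k=0$ the set $E^0$ is a single point, and $\Pp(L)$ is the mass that
$\Lambda_0(p)$ gives to the sets containing $q_0$. Every step is effective.
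\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i). At a vertex of $\Delta$, the measure $\Pp$ is
concentrated on one constant tree. Together with Proposition \ref{prop:upper}, this
shows that (i) implies (iii).

Assume (iii). Proposition \ref{prop:local} gives a semialgebraic partition
$S_1,\ldots,S_k$ of $\Delta'$ and simple languages $Y_i$ with $\Pp(Y_i)=f(p)$ for
$p\in S_i$. With $I_{S_i}$ as in Proposition \ref{prop:poly}(b), put
\[
L'=\bigcup_{i=1}^k\,(I_{S_i}\cap Y_i).
\]
This language is simple. For $p\in S_i$ it differs from $Y_i$ by a null set, so
$\Pp(L')=f(p)$ on $\Delta'$. Finally, for each vertex of $\Delta$, add the
corresponding constant tree to $L'$ if $f=1$ there, and remove it if $f=0$. A
constant tree is definable, and a singleton and its complement are both
$F_\sigma$. So the resulting language is simple. Constant trees are null for
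$p\in\Delta'$, and therefore (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dice}]
Take a common refinement of the partitions given by Proposition \ref{prop:local}
for $f_0,\ldots,f_k$. On each piece $S$, Lemma \ref{lem:ops}(c) gives a sampler
$(L_0^S,\ldots,L_k^S)$ with law $(f_0,\ldots,f_k)$. For every $p\in\Delta'$, the
languages $L_i'=\bigcup_S(I_S\cap L_i^S)$ have the required probabilities and form
a partition up to null sets. Put $L_i=L_i'\setminus\bigcup_{j>i}L_j'$ for $i\ge1$,
and let $L_0$ consist of all remaining trees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numbers}]
The cases $\xi=0$ and $\xi=1$ are trivial. Otherwise, let $H$ be the minimal
polynomial of $\xi$ over $\Q$, with its sign chosen so that $H'(\xi)<0$. Choose
rationals $0<u_0<\xi<u_1<1$ with $H'<0$ on $[u_0,u_1]$. For small rational $\eta>0$,
the weights \eqref{eq:weights} are positive rationals, and
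$x_*=(\xi-u_0)/(u_1-u_0)$ is the only fixed point of $\Phi_\pi$ in $[0,1]$. By Lemma
\ref{lem:ops}(a) and Proposition \ref{prop:rule}, there is an open $x_*$-coin on
$\Delta'$. Since $\xi=x_*u_1+(1-x_*)u_0$, Lemma \ref{lem:ops}(b) gives an open
$\xi$-coin $(N,Y)$. The open language $Y$ and the closed complement of $N$ both have
probability $\xi$.

Conversely, by Proposition \ref{prop:upper}, the uniform measure of a regular
language is the value of a semialgebraic function at a rational point. It is
therefore algebraic, as first shown in \cite{NPaS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Both $L$ and its complement are $G_\delta$ sets. By the Baire category theorem, they
cannot both be dense. So one of them contains a nonempty open set, and such a set
has positive probability whenever all coordinates of $p$ are positive.
\end{proof}

\end{document}
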